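\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\one}{\mathrm{one}}
\newcommand{\nsor}{\circledast}
\newcommand{\lgc}[1]{\mathbf{#1}}
\newcommand{\LL}{\mathsf L}
\newcommand{\PP}{\mathsf P}
\newcommand{\pow}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{Expressive Completeness at Optimal Length\\ in Propositional Team Logics}
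\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and V\"a\"an\"anen found propositional logics that define all team properties, all union closed ones, and all downward closed ones. We strengthen their theorem by determining, up to a factor $1+o(1)$, how long the defining formulas must be. With $n$ variables, the length is $2^{2^n}/\log_2 n$ for arbitrary properties and $\binom{2^n}{2^{n-1}}/\log_2 n$ for union closed or downward closed ones. We obtain the sharp value for every logic in their hierarchy, including independence logic and inclusion logic, and for all 64 extensions of classical logic by operations of the full propositional team logic. All of these logics attain the counting bound, with one exception: classical logic with the non-emptiness atom misses it by a factor $n\log_2 n$. We also describe exactly what the non-emptiness atom adds to the expressive power of dependence and independence atoms.
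\end{abstract}

\section{Introduction}

The expressive completeness of classical propositional logic has a qualitative and a quantitative form. The disjunctive normal form shows that each set of valuations of $n$ variables has a definition, of length up to $n2^n$. Lupanov \cite{Lup} proved that length $(1+o(1))2^n/\log n$ suffices, which matches the counting bound of Riordan and Shannon \cite{RS}. Logarithms in this paper are binary.

Under team semantics a formula defines a set of teams, or \emph{team property}, and the qualitative theorem is due to Yang and V\"a\"an\"anen \cite[Theorem 3.4]{YV17}, building on \cite{YV16}. Their logics $\lgc{PT}^+$ and $\lgc{FPT}$ define all team properties, $\lgc{PU}^+$ defines exactly the union closed ones, and $\lgc{PD}^+$ exactly the downward closed ones. The logics $\lgc{PT}$, $\lgc{PU}$ and $\lgc{PD}$ do the same for properties containing the empty team. Put
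\[
M=2^n,\qquad \beta=\binom{M}{M/2}=\Theta(2^M/\sqrt M).
\]
The normal forms that prove their theorem have worst-case length of order $nM2^M$. In the union closed and downward closed cases, they still reach order $nM\beta$ after redundant disjuncts are deleted.

This paper proves the quantitative theorem. The optimal lengths are asymptotic to $2^M/\log n$ and $\beta/\log n$, respectively. The result, Theorem~\ref{main}, also covers the logics whose expressive power was left open in \cite{YV17}, and every other selection of atoms and connectives between classical logic and $\lgc{FPT}$.

Several later papers are close to this question. Yang \cite{Yang} studied the union closed logics and showed that inclusion logic is expressively complete when constants are admitted in inclusion atoms, but not otherwise. Anttila and Knudstorp \cite{AK} showed that $\lgc{CPL}^+$ defines exactly the convex union closed properties. On the quantitative side, L\"uck and Vilander \cite{LV} and H\"aggblom, Hirvonen and V\"a\"an\"anen \cite{HHV} proved exponential bounds for translations of particular atoms. We know of no earlier sharp bound for the expressive completeness theorems themselves.

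A team property is a Boolean function of the $M$ statements ``$s\in X$''. Applying Lupanov's theorem to this function gives length $O(2^M)$ in $\lgc{PT}^+$, which is too large by a factor of order $\log n$. That translation also needs Boolean operations that most of our logics lack. We therefore use a new normal form. It borrows two ideas from Lupanov: grouping the arguments of a function by the subfunctions they induce, and using unit vectors to make one literal carry $\log n$ bits. The number $\beta$ enters as in the theorems of Kleitman \cite{Kle} and Alekseev \cite{Ale}, by which there are $2^{(1+o(1))\beta}$ downward closed, respectively union closed, families on $M$ points. Pippenger \cite{Pip} gave entropy proofs of these theorems, and \cite{Kor} surveys the related work on the complexity of monotone functions.

Section~\ref{prelim} introduces the logics and states the main theorem. Section~\ref{power} shows how each logic excludes single teams and determines the effect of the non-emptiness atom. Section~\ref{normal} develops the normal form, Section~\ref{length} proves the main theorem, and Section~\ref{concl} lists some remaining questions.

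\section{Preliminaries}\label{prelim}

Formulas use the variables $p_1,\dots,p_n$. Let $W=\{0,1\}^n$ be the set of valuations. A \emph{team} is a subset of $W$. We write $X+s$ and $X-s$ for $X\cup\{s\}$ and $X\setminus\{s\}$. If $s\notin X$, the pair $(X,X+s)$ is an \emph{edge}, $X+s$ is an \emph{upper cover} of $X$, and $X$ is a \emph{lower cover} of $X+s$. The upward and downward closures of a family $\cF$ are $\up\cF$ and $\down\cF$.

\begin{definition}
Classical logic $\lgc{CPL}$ is built from $p_i$, $\neg p_i$ and $\bot$ by $\wedge$ and $\otimes$. A literal holds in a team $X$ if it is true at every $s\in X$, and $\bot$ holds only in $\emptyset$. Conjunction has its usual meaning, and $X\models\phi\otimes\psi$ if $X=X_1\cup X_2$ with $X_1\models\phi$ and $X_2\models\psi$. There are six further operations:
\begin{itemize}
\item[$\NE$:] $X\models\NE$ if $X\neq\emptyset$.
\item[$\dep$:] $X\models{=}(\vec x,p)$ if members of $X$ that agree on $\vec x$ agree on $p$.
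\item[$\ind$:] $X\models\vec x\perp\vec y$ if for all $s,s'\in X$ some $s''\in X$ agrees with $s$ on $\vec x$ and with $s'$ on $\vec y$.
\item[$\inc$:] $X\models\vec x\subseteq\vec y$ if for each $s\in X$ some $s'\in X$ has $s'(\vec y)=s(\vec x)$.
\item[$\nsor$:] $X\models\phi\nsor\psi$ if $X=\emptyset$, or $X=X_1\cup X_2$ with nonempty $X_1\models\phi$ and $X_2\models\psi$.
\item[$\vee$:] $X\models\phi\vee\psi$ if $X\models\phi$ or $X\models\psi$.
\end{itemize}
The arguments of the atoms $\dep$, $\ind$ and $\inc$ are variables, and each such atom has at least one. For a set $\Sigma$ of these operations, $\LL_\Sigma$ is the extension of $\lgc{CPL}$ by $\Sigma$.
\end{definition}

Table~\ref{tab} lists the thirteen logics of \cite{YV17}. Two of them are not of the form $\LL_\Sigma$. The logic $\lgc{PT}$ is $\LL_{\{\nsor,\vee\}}$ without $\otimes$. The logic $\lgc{PD}^+$ adds linear implication $\multimap$ to $\lgc{PD}$. About the latter we need only that it defines one more property than $\lgc{PD}$, namely the empty one, by $\top\multimap\bot$ \cite[Theorem 3.4]{YV17}.

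\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}\hline
Logic & $\Sigma$ & Optimal length\\\hline\hline
$\lgc{CPL}$ & $\emptyset$ & $M/\log n$\\
$\lgc{CPL}^+$ & $\{\NE\}$ & $n\beta$\\\hline
$\lgc{PD}$ (also $\lgc{PD}^+$) & $\{\dep,\vee\}$ & $\beta/\log n$\\
$\lgc{PU}$, $\lgc{PU}^+$ & $\{\nsor\}$, $\{\nsor,\NE\}$ & $\beta/\log n$\\
$\lgc{PInc}$, $\lgc{PInc}^+$ & $\{\inc\}$, $\{\inc,\NE\}$ & $\beta/\log n$\\\hline
$\lgc{PI}$, $\lgc{PI}^+$ & $\{\ind\}$, $\{\ind,\NE\}$ & $2^M/\log n$\\
$\lgc{PT}^+$ (also $\lgc{PT}$) & $\{\NE,\vee\}$ & $2^M/\log n$\\
$\lgc{FPT}$ & all six & $2^M/\log n$\\\hline
\end{tabular}
\caption{The logics of \cite{YV17} and the asymptotic value of $\Lambda_\LL(n)$}\label{tab}
\end{table}

\begin{definition}
The \emph{length} of a formula is the number of occurrences of variables, $\bot$ and $\NE$ in it. For a logic $\LL$, let $\Lambda_\LL(n)$ be the least $\ell$ such that every $\LL$-definable property of teams on $p_1,\dots,p_n$ has a definition in $\LL$ of length at most $\ell$. We call $\Sigma$ \emph{mixed} if it is included in neither $\{\dep,\vee\}$ nor $\{\NE,\inc,\nsor\}$.
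\end{definition}

\begin{theorem}\label{main}
As $n\to\infty$:
\begin{enumerate}
\item[(i)] $\Lambda_\LL(n)\sim 2^M/\log n$ if $\LL=\LL_\Sigma$ with $\Sigma$ mixed, or $\LL=\lgc{PT}$;
\item[(ii)] $\Lambda_\LL(n)\sim\beta/\log n$ if $\LL=\LL_\Sigma$ with $\Sigma$ not mixed and $\Sigma\not\subseteq\{\NE\}$, or $\LL=\lgc{PD}^+$;
\item[(iii)] $\Lambda_\LL(n)\sim n\beta$ if $\LL=\lgc{CPL}^+$.
\end{enumerate}
In (i) and (ii), all but a vanishing fraction of the definable properties require length $(1-o(1))\Lambda_\LL(n)$.
\end{theorem}

The remaining case $\Sigma=\emptyset$ is the classical one. We use its upper bound as a tool: every Boolean function of $m$ variables has a classical formula of length at most $(1+o(1))2^m/\log m$ \cite{Lup}.

From now on $n$ is large, and all estimates are uniform in the teams and properties involved. A formula is \emph{short} if its length is $2^{O(n^2)}$. We put $\top=p_1\otimes\neg p_1$, which is also the empty conjunction. An induction shows that formulas of $\LL_\Sigma$ without $\NE$ hold in $\emptyset$.

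For $S\subseteq W$, let $[S]$ be a shortest classical formula defining the property $X\subseteq S$. Both $[S]$ and $[W\setminus S]$ have length at most $n|S|+2$. The formula $\Diamond S=([S]\wedge\NE)\otimes\top$ says that $X$ meets $S$.

A logic $\LL_\Sigma$ \emph{has constancy} if $\Sigma$ contains $\dep$, $\ind$ or $\vee$. We then let $\con(p)$ be one of ${=}(p)$, $p\perp p$ and $p\vee\neg p$. The formula $\one=\bigwedge_i\con(p_i)$ says that $|X|\le1$. As in \cite{YV16}, for $Y\ne\emptyset$ the property $Y\not\subseteq X$ is defined by
\[
\nu_Y=[W\setminus Y]\otimes\underbrace{\one\otimes\dots\otimes\one}_{|Y|-1}.
\]

\section{Expressive Power}\label{power}

Our normal form will leave a small number of teams to be excluded one at a time. In this section we show that short formulas can do this, even in logics that are not expressively complete.

The \emph{constant} valuations are $0\dots0$ and $1\dots1$. A \emph{square} is a team of four valuations on which two variables take all four pairs of values. By the Sauer--Shelah lemma \cite{Sau,She}, every team with at least $n+2$ members includes a square. In a team without a square, $\vec x\perp\vec y$ holds iff $\vec x$ or $\vec y$ has a constant value. Indeed, if a variable on each side varies, the atom makes them take all four pairs of values.

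Call a team $Y$ \emph{free} for $\Sigma$ in each of the following cases:
\begin{itemize}
\item $\nsor\in\Sigma$ and $Y\ne\emptyset$;
\item $\inc\in\Sigma$ and $Y$ contains a nonconstant valuation;
\item $\ind\in\Sigma$ and $Y$ includes a square;
\item $\NE,\vee\in\Sigma$.
\end{itemize}
If $\Sigma$ is mixed and differs from $\{\dep,\NE\}$, all teams with at least $n+2$ members are free.

\begin{lemma}\label{omit}
\begin{enumerate}
\item[(i)] Suppose that $\nsor\in\Sigma$, or that $\inc\in\Sigma$ and $y$ is nonconstant. Then $X\ne\{y\}$ is defined by a formula $\iota_{\{y\}}$ of length $O(n)$. Moreover, ``$y\notin X$ or $X$ meets $S$'' is defined by a formula $\mu(y,S)$ whose length exceeds that of $[S]$ by $O(n)$.
\item[(ii)] If $\LL_\Sigma$ has constancy and $Y$ is free, then $X\neq Y$ is defined by a short formula $\iota_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\nsor$, take $\iota_{\{y\}}=[W-y]\nsor\top$. With $\inc$, choose for each variable $p$ a variable $p'$ with $y(p')\ne y(p)$, and take $[W-y]\otimes\bigotimes_p(p'\subseteq p)$. Every disjunct fails in $\{y\}$. The first holds in the other teams of size at most one. In a larger team some $p$ takes both values, so $p'\subseteq p$ holds. Now put $\mu(y,S)=\top$ if $y\in S$, and otherwise
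\[
\mu(y,S)=[W-y]\otimes\big(([S]\otimes[\{y\}])\wedge\iota_{\{y\}}\big).
\]

(ii) With $\NE$ and $\vee$, take $\nu_Y\vee\Diamond(W\setminus Y)$, or $\NE$ if $Y=\emptyset$. With $\ind$, let $K$ be a square for the variables $p,p'$ and put
\[
\iota_K=(p\perp p'\wedge\nu_K)\otimes\one\otimes[W\setminus K].
\]
A proper subteam of $K$ satisfying $p\perp p'$ has at most two members, so $K\not\models\iota_K$. Among any three members of $K$, two agree on $p$, so $\iota_K$ holds if $K\not\subseteq X$. If $K\subsetneq X$, choose $z\in X\setminus K$ and $k\in K$ that agree on $p,p'$, and split $X$ into $K-k+z$, $\{k\}$ and $X\setminus K$.

Thus in the first three cases of freeness we have $\iota_K$ for some nonempty $K\subseteq Y$. Consider
\[
\big([(W\setminus Y)\cup K]\wedge\iota_K\big)\otimes\bigwedge_{k\in K}\nu_{(Y\setminus K)+k}.
\]
In a split of $Y$ the left part must be a proper subset of $K$, and then the right disjunct fails. If $X\ne Y$, split $X$ into $X\setminus(Y\setminus K)$ and $X\cap(Y\setminus K)$. This works unless the first part is $K$. In that case $X$ misses a point of $Y\setminus K$, and we split it into $\emptyset$ and $X$.
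\end{proof}

We turn to the non-emptiness atom. Let $\phi^\circ$ be $\phi$ with each $\NE$ replaced by $\top$, so that $\phi\models\phi^\circ$.

\begin{lemma}\label{core}
Let $\phi$ be a formula of $\LL_{\{\NE,\dep,\ind,\inc\}}$. If $\NE$ occurs in $\phi$, then $\emptyset\not\models\phi$. If $Y\neq\emptyset$, $Y\models\phi^\circ$ and $\{s\}\models\phi$ for all $s\in Y$, then $Y\models\phi$.
\end{lemma}

\begin{proof}
Both claims follow by induction. The only step needing comment is $\phi=\phi_1\otimes\phi_2$ in the second claim. Let $Y=Y_1\cup Y_2$ with $Y_i\models\phi_i^\circ$. If $\NE$ does not occur in $\phi_i$, then $Y_i\models\phi_i$. If it does, then $\emptyset\not\models\phi_i$, so every singleton subteam of $Y$ satisfies $\phi_i$. Hence a nonempty $Y_i$ satisfies $\phi_i$ by induction, and an empty $Y_i$ can be replaced by such a singleton.
\end{proof}

\begin{lemma}\label{eta}
Suppose that $\LL_\Sigma$ has constancy and $\NE\in\Sigma$. Let $y\in Y\subseteq Z\subseteq W$, where $|Y|\ge3$ or $Z=W$. There is a short formula $\eta(y,Y,Z)$ that holds in $X$ iff $X\notin\{\emptyset,\{y\}\}$ and $X\cap Z\ne Y$.
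\end{lemma}

\begin{proof}
If $|Y|=1$, take $\Diamond(W-y)$. Otherwise let $\rho$ be the conjunction of $\Diamond(W-y)$ and all $\nu_A$ where $|A|=2$ and $A$ is not of the form $\{y,z\}$ with $z\in Z\setminus Y$. The models of $\rho$ are these pairs $\{y,z\}$ and the singletons other than $\{y\}$. Put
\[
\eta(y,Y,Z)=\Big(\NE\wedge\bigwedge_{s\in Y-y}\nu_{Y-s}\Big)\otimes\rho.
\]
This fails in $\emptyset$ and $\{y\}$. If $X\cap Z=Y$, the right part of a split must be a singleton other than $\{y\}$, so the left disjunct fails.

Let $X$ be any other team. If $y\notin X$, split it into $X$ and a singleton. If $y\in X$ and $z\in X\cap(Z\setminus Y)$, split it into $X-y$ and $\{y,z\}$. Otherwise $y\in X\cap Z\subsetneq Y$. Choose $s\in X-y$, in $Y$ if possible. If this is impossible, then $X\cap Y=\{y\}$ and $Z\ne W$, so $|Y|\geq3$. In either case $X-s$ misses two points of $Y$, and we split $X$ into $X-s$ and $\{s\}$.
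\end{proof}

The \emph{core} of a property $\PP$ is the team $\{s:\{s\}\in\PP\}$. The two lemmas show that $\NE$ removes every restriction outside the core and none on its nonempty subteams.

\begin{theorem}\label{strong}
Let $\Sigma\subseteq\{\dep,\ind,\inc\}$ contain $\dep$ or $\ind$, and let $\emptyset\notin\PP$. Then $\PP$ is definable in $\LL_{\Sigma\cup\{\NE\}}$ iff some $\LL_\Sigma$-definable $\PP'\supseteq\PP$ agrees with $\PP$ on the nonempty subteams of the core of $\PP$. In particular, $\PP$ is definable in $\LL_{\{\dep,\NE\}}$ iff it contains every nonempty subteam of its core that lies in $\down\PP$.
\end{theorem}

\begin{proof}
If $\phi$ defines $\PP$, then $\phi^\circ$ defines a suitable $\PP'$ by Lemma~\ref{core}. Conversely, conjoin a definition of $\PP'$ with $\NE$ and with all $\eta(y,Y,W)$ such that $Y\notin\PP$ and $y\in Y$ lies outside the core. The last claim follows because $\LL_{\{\dep\}}$ defines exactly the nonempty downward closed properties \cite{YV16}.
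\end{proof}

For example, $\lgc{PI}^+$ defines every property whose members all have at least two elements. It does not define $|X|\in\{1,3\}$, because formulas of $\lgc{PI}$ are downward closed on teams of size at most three.

\begin{lemma}\label{separate}
Suppose that $\LL_\Sigma$ has constancy, $\phi\in\LL_\Sigma$ and $Y\not\models\phi$. Then there is a short $\psi\in\LL_\Sigma$ with $\phi\models\psi$ and $Y\not\models\psi$.
\end{lemma}

\begin{proof}
If $Y=\emptyset$, then $\NE\in\Sigma$ and we take $\NE$. If $Y$ is free, take $\iota_Y$. Assume neither, so that $\nsor\notin\Sigma$. If $\NE$ occurs in $\phi$, then $\vee\notin\Sigma$ and Lemma~\ref{core} applies. Either $\{y\}\not\models\phi$ for some $y\in Y$, and we take $\eta(y,Y,W)$, or $Y\not\models\phi^\circ$, and we replace $\phi$ by $\phi^\circ$. So we need only consider formulas without $\NE$.

If $\inc\in\Sigma$, then $Y$ consists of constant valuations, and its subteams satisfy all inclusion atoms. If $\ind\in\Sigma$, then $Y$ includes no square and $|Y|\le n+1$. We delete repetitions within the tuples of dependence and independence atoms and list each tuple in increasing order.

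\emph{Case 1: $\ind\notin\Sigma$ or $\vee\in\Sigma$.} Let $\psi$ be the Boolean disjunction of $\nu_Y$ and all formulas
\[
\big(\delta\wedge[B\cup(W\setminus Y)]\big)\otimes[W\setminus B],
\]
where $\delta$ is an independence atom of $\LL_\Sigma$, $B\subseteq Y$ and $B\not\models\delta$. If $\ind\notin\Sigma$, this is just $\nu_Y$. The formula $\psi$ is short and fails in $Y$. Suppose $X\not\models\psi$. Then $Y\subseteq X$, and for $X'\subseteq X$ every atom true in $X'$ is true in $X'\cap Y$. For independence atoms this is because the disjunct with $B=X'\cap Y$ would otherwise hold in $X$. The implication extends to all formulas by induction. Taking $X'=X$ gives $X\not\models\phi$.

\emph{Case 2: $\ind\in\Sigma$ and $\vee\notin\Sigma$.} By induction, all formulas are downward closed on the subteams of $Y$, and $X\models\theta$ implies $\{y\}\models\theta$ for $y\in X\cap Y$. Whenever $B\subseteq Y$ and $B\not\models\theta$, we construct $\theta^B$ such that
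\[
\theta\otimes[W\setminus B]\models\theta^B\quad\text{and}\quad B\not\models\theta^B.
\]
We use induction on $|B|$ and then on $\theta$. For an atom or literal take $\theta\otimes[W\setminus B]$. For a conjunction use a conjunct that fails in $B$.

Let $\theta=\theta_1\otimes\theta_2$. Both $\theta_i$ fail in $B$. If no singleton subteam of $B$ satisfies $\theta_2$, then $\theta_2\models[W\setminus B]$, and we take $\theta_1^B$. The case with the indices exchanged is symmetric. Otherwise choose $b_i\in B$ with $\{b_i\}\models\theta_i$ and put
\[
\psi_i=\bigwedge\{\theta_i^{B'}:B'\subsetneq B,\ B'\not\models\theta_i\},\qquad \theta^B=\psi_1\otimes\psi_2\otimes[W\setminus B].
\]
Then $\theta_i\models\psi_i$, and the two agree on proper subteams of $B$. Since $B-b_2\not\models\theta_1$, downward closure gives $B\not\models\psi_1$. Likewise $B\not\models\psi_2$. Hence $B\not\models\theta^B$.

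The length of $\theta^B$ is at most $f(|B|)$, where $f(0)=0$ and $f(k)=2^{k+1}f(k-1)+O(n^2)$. So $\psi=\phi^Y$ is short.
\end{proof}

\section{Normal Forms}\label{normal}

In this section we cut a family of teams into pieces whose total weight is essentially an entropy. We then estimate this entropy, and show how to exclude a piece at a cost of $1/\log n$ per unit of weight. Put
\[
u=\lceil0.6n\rceil,\qquad h=\lceil M^{0.01}\rceil.
\]
Let $V\subseteq W$ be a subcube obtained by fixing an initial segment of at most $\lceil3\log n\rceil$ variables, and let $v=|V|$. The main case is $V=W$.

\subsection{Rectangles}

Let $T\subseteq V$ with $|T|=u$, and let $\cF\subseteq\pow(V)$. The \emph{section} of $\cF$ at $H\subseteq V\setminus T$ is $\cF_H=\{G\subseteq T:G\cup H\in\cF\}$. Let $N_Q$ be the number of $H$ with $\cF_H=Q$, and put
\[
I(\cF,T)=\sum_{Q:\,N_Q>0}N_Q\log\frac{2^{v-u}}{N_Q}.
\]
This is unchanged if $\cF$ is replaced by its complement. By Gibbs' inequality,
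\begin{equation}\label{gibbs}
\sum_{Q:\,N_Q>0}2^{-\lambda(Q)}\le1\quad\Longrightarrow\quad I(\cF,T)\le\sum_H\lambda(\cF_H).
\end{equation}
Taking $\lambda(Q)=2^u$ shows that $I(\cF,T)\le2^v$.

\begin{definition}
Let $U$ be an initial segment of $V\setminus T$ in lexicographic order, with $h\le|U|\le2^u+h$. A \emph{rectangle} is a nonempty family
\[
\cR=\{G\cup C\cup B:G\in Q,\ B\in\cB\},
\]
where $Q\subseteq\pow(T)$, $\cB\subseteq\pow(U)$ and $C\subseteq V\setminus(T\cup U)$. Its \emph{stem} is $C$ and its \emph{weight} is $|U||\cB|$.
\end{definition}

Such a $U$ is covered by at most $(|U|+u)/2^m+1$ subcubes of dimension $m=\lfloor n/200\rfloor$. Applying Lupanov's theorem in each of them, we obtain
\begin{equation}\label{lup}
[S]\text{ has length at most }(1+o(1))|U|/\log n\quad\text{for all }S\subseteq U.
\end{equation}

\begin{lemma}\label{rect}
For each $T$, the family $\cF$ is a union of at most $2^{v-h}$ rectangles of total weight at most $I(\cF,T)+2^vM^{-0.55}$.
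\end{lemma}

\begin{proof}
For each nonempty section $Q$, let $U_Q$ be the initial segment of size
\[
h+\min\big(2^u,\lceil\log(2^{v-u}/N_Q)\rceil\big).
\]
For each $C\subseteq V\setminus(T\cup U_Q)$, take the rectangle with $\cB=\{B\subseteq U_Q:\cF_{C\cup B}=Q\}$, if this is nonempty. The union of these rectangles is $\cF$. Their number is at most $2^{-h}\sum_Q(N_Q+2^{v-u-2^u})\le2^{v-h}$. Their total weight is $\sum_QN_Q|U_Q|\le I(\cF,T)+(h+1)2^{v-u}$.
\end{proof}

\subsection{The entropy of upward closed families}

An edge $(X,X+s)$ \emph{enters} $\cF$ if $X\notin\cF$ and $X+s\in\cF$, and \emph{leaves} $\cF$ if $X\in\cF$ and $X+s\notin\cF$. Let $b(\cF)$ be the number of entering edges. Counting the lower and upper covers of each member gives
\begin{equation}\label{edges}
b(\cF)-\#\{\text{edges leaving }\cF\}=\sum_{X\in\cF}(2|X|-v).
\end{equation}
For $V=W$ the right side is largest when $\cF=\{X:|X|>M/2\}$, and then it equals $\beta M/2$.

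\begin{lemma}\label{entropy}
If $\cF\subseteq\pow(V)$ is upward closed, then for some $T$ we have
\[
I(\cF,T)\le(2+o(1))\,b(\cF)/v+O(2^{v-u}).
\]
\end{lemma}

The proof rests on the following form of Kleitman's bound, which is sensitive to the number of entering edges. We prove it afterwards.

\begin{lemma}\label{code}
There is a function $\lambda$ on the upward closed families $Q\subseteq\pow(T)$ such that $\sum_Q2^{-\lambda(Q)}\le1$ and $\lambda(Q)\le(2+o(1))\,b(Q)/u+O(2^u/u^3)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{entropy}]
Choose $T$ uniformly at random. The expectation of $\sum_Hb(\cF_H)$ is $ub(\cF)/v$. Let $f_i$ be the proportion of the $i$-element subsets of $V$ that belong to $\cF$. The $f_i$ are nondecreasing, and $b(\cF)=v\sum_i(f_{i+1}-f_i)\binom{v-1}i$.

Call a section \emph{trivial} if it is $\emptyset$ or $\pow(T)$. The section at $H$ is nontrivial iff $H\notin\cF$ and $H\cup T\in\cF$. So the expected number of nontrivial sections is
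\[
\sum_j\binom{v-u}j(f_{j+u}-f_j)=\sum_i(f_{i+1}-f_i)\sum_{i-u<j\le i}\binom{v-u}j.
\]
For $i-u<j\le i$, the ratio $\binom{v-u}j/\binom{v-1}i$ is the probability that a random $i$-subset of a $(v-1)$-set has a prescribed intersection with $u-1$ given points. If $|i-v/2|\le v^{2/3}$, this is at most $(1/2+O(v^{-1/3}))^{u-1}=O(2^{-u})$. The other $i$ contribute $2^ve^{-\Omega(v^{1/3})}$ in total, by Chernoff's bound. Hence the expected number is $O(u2^{-u}b(\cF)/v)+2^ve^{-\Omega(v^{1/3})}$.

Apply \eqref{gibbs} with the value $2$ on the trivial sections and $\lambda(Q)+1$ on the others. The expectation of $I(\cF,T)$ is then at most $(2+o(1))b(\cF)/v+O(b(\cF)/(u^2v))+O(2^{v-u})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{code}]
Write $b=b(Q)$. Call $G\subseteq T$ \emph{central} if $\big||G|-u/2\big|\le u^{2/3}$. There are $O(2^u/u^3)$ other sets. For $G\in Q$, let $\kappa(G)$ count the subsets of $G$ in $Q$. For $G\notin Q$, let it count the supersets of $G$ outside $Q$. In both cases $G$ itself is counted.

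There are $O(b/u)$ central sets with $\kappa(G)<u^3$. To see this, consider the $\Omega(u^4)$ paths of four edges that descend from $G$ if $G\in Q$, or ascend from $G$ if $G\notin Q$. All but $24u^3$ of them contain an edge entering $Q$. Each edge lies on at most $4u^3$ monotone paths of four edges, and each path is counted at most twice.

Let $\cA$ and $\cZ$ consist of the central sets with $\kappa(G)<\sqrt u$ that lie inside and outside $Q$, respectively. As long as some $G\in\cA$ has at least $u^{2/3}$ unmarked lower covers in $\cZ$, \emph{select} the first such $G$ and \emph{mark} all its lower covers. At most $|\cZ|u^{-2/3}=O(bu^{-5/3})$ sets are selected. Let $\cZ'$ be the unmarked part of $\cZ$ at the end. Each member of $\cA\cup\cZ'$ lies on at least $(1/2-o(1))u$ entering edges, and at most $u^{2/3}|\cA|$ entering edges join two such members. Therefore
\[
|\cA|+|\cZ'|\le(2+o(1))\,b/u.
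\]

Given a linear order $\pi$ on $\pow(T)$, encode $Q$ in three parts.
\begin{enumerate}
\item Write the membership bit of each noncentral set.
\item Cut a fixed list of $\pow(T)$ into segments of $u^3$ sets, and list the selected sets by their positions in these segments. For each selected set, list its fewer than $\sqrt u$ lower covers in $Q$. With delimiters this takes $O(bu^{-7/6}\log u+2^u/u^3)$ bits, and it determines which marked sets lie in $Q$.
\item Run through $\pow(T)$ in the order $\pi$. Write the membership bit of each unmarked central set, unless an earlier subset lies in $Q$ or an earlier superset lies outside $Q$.
\end{enumerate}
For each $\pi$ this is a prefix code, so its lengths satisfy Kraft's inequality. Let $\lambda(Q)$ be the average length over all $\pi$; averaging over orders is a device we take from \cite{Rad}. By convexity, $\sum_Q2^{-\lambda(Q)}\le1$. In the third part, $G$ receives a bit with probability at most $1/\kappa(G)$. So this part has average length at most $|\cA|+|\cZ'|+O(b/u)/\sqrt u+2^u/u^3$.
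\end{proof}

\subsection{Excluding a rectangle}

Now let $V=W$. A \emph{box} is a subcube obtained by fixing all but the last $\lfloor n/10\rfloor$ variables. A team is \emph{rich} if it has at least $3n$ points in every box. By Chernoff's bound, at most $2^{M-h}$ teams are not rich. A rectangle is \emph{rich} if it has a rich member. Since $p_1=0$ on $U$ and $|T|\le n$, the stem of a rich rectangle has at least $2n$ points in every box on which $p_1=1$.

The next lemma uses points of the stem as markers. Simple constraints on one side of a tensor disjunction force a set of markers encoding $X\cap U$ to the other side, where it is compared with each $B\in\cB$ at the optimal cost. Given a formula $\chi$, call $X_1$ a \emph{remainder} of $X$ if $X=X_1\cup X_2$ for some $X_2\models\chi$. Say that $X_1$ \emph{matches} a pair $(Y,Z)$ if $X_1\cap Z=Y$.

\begin{lemma}\label{marker}
Let $\cR$ be a rich rectangle with stem $C$ and weight $w$, and let $K\subseteq C$ have $n+2$ elements. In any logic with constancy there are a formula $\chi$ of length at most $(1+o(1))w/\log n+M^{O(1)}$ and a set $\cL$ of $M^{O(1)}$ pairs $(Y,Z)$, with $K\subseteq Y\subseteq Z\subseteq W$, such that:
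\begin{enumerate}
\item[(a)] Every model of $\chi$ is included in $C\setminus K$.
\item[(b)] If $X\in\cR$, every remainder of $X$ matches a pair in $\cL$.
\item[(c)] If $X\notin\cR$, some remainder $X_1$ matches no pair in $\cL$ and satisfies $X_1=X$ or $K\subseteq X_1$.
\item[(d)] If $X\notin\up\cR$, some remainder includes no $Y$ with $(Y,Z)\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\lceil\log\log n\rceil$, $k=2^a$, $g=\lfloor\log(n/(10k))\rfloor$ and $q=\lceil|U|/(kg)\rceil$. Then $g\sim\log n$ and $q<2^u$. Partition $U$ into possibly empty sets $U_{c,j}$ of size at most $g$, for $1\le c\le q$ and $j\in\{0,1\}^a$. Number the subsets of each $U_{c,j}$ by distinct integers $1\le i\le2^g$.

Among the variables other than $p_1$ that are fixed on boxes, choose three disjoint groups: $u$ \emph{address variables}, variables $z_1,\dots,z_a$, and $k2^g\le n/10$ variables $x_{j,i}$. The \emph{address} of a valuation is the number it writes in the address variables. By richness we can choose the following distinct points in $C\setminus K$:
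\begin{itemize}
\item for each $c$, $j$ and $\tau\subseteq U_{c,j}$ with number $i$, a \emph{marker} $m(c,j,\tau)$ with address $c$ and $\vec z=j$, at which $x_{j,i}$ is the only true $x$-variable;
\item a point $d$ with address $1$ at which all $x$-variables are false;
\item a point $t$ with address $0$.
\end{itemize}
Let $E$ consist of $d$ and all markers. For $B\subseteq U$, let $\widehat B$ consist of $t$ and all the markers $m(c,j,B\cap U_{c,j})$.

We first construct $\gamma_B$ that holds in a team $X\subseteq E+t$ iff $\widehat B\not\subseteq X$. More generally, for nonempty $J\subseteq\{0,\dots,q\}$ we define $\gamma^J$. It is evaluated in subteams of $E+t$ whose addresses lie in $J$, and says that some point of $\widehat B$ with address in $J$ is missing. Put $\gamma^{\{0\}}=\bot$. For $c\ge1$, let $i_j$ be the number of $B\cap U_{c,j}$, and put
\[
\gamma^{\{c\}}=\Big(\bigwedge_j\neg x_{j,i_j}\Big)\otimes\con(z_1)\otimes\dots\otimes\con(z_a).
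\]
Among the points of $E$ with address $c$, the first disjunct is false exactly at the $k$ points of $\widehat B$. These take each value of $\vec z$ once. The remaining disjuncts together say that some value of $\vec z$ is omitted, as observed in \cite{HKVV}. So $\gamma^{\{c\}}$ is correct.

If $|J|\ge2$, let an address variable $r$ split $J$ into nonempty parts $J_0,J_1$ according to its value, and put
\[
\gamma^J=(\neg r\wedge\gamma^{J_0})\otimes(r\wedge\gamma^{J_1})\otimes\con(r).
\]
The last disjunct can absorb either half of the team, but cannot meet both. So $\gamma^J$ holds iff one of the halves satisfies its own formula. The formula $\gamma_B=\gamma^{\{0,\dots,q\}}$ has length at most $q(k+2a+4)+1=(1+o(1))|U|/\log n$. Define
\[
\chi=[E+t]\wedge\nu_E\wedge\bigwedge_{B\in\cB}\gamma_B.
\]
This has the required length and satisfies (a). Let $\cL$ consist of the pairs
\begin{align}
&\big((K\cup\tau)+m,\ (K\cup U_{c,j})+m\big)&&\text{for each marker }m=m(c,j,\tau),\label{one}\\
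&\big((G\cup(C\setminus E))+e,\ (W\setminus(U\cup E))+e\big)&&\text{for }G\in Q\text{ and }e\in E.\label{two}
\end{align}
Every first component meets $E$, and those in \eqref{two} contain $t$.

(b) Let $X=G\cup C\cup B\in\cR$ and $X=X_1\cup X_2$ with $X_2\models\chi$. Then $X_1$ includes $X\setminus(E+t)$, and it contains a point of $\widehat B$ and a point $e\in E$. If the former point is a marker, $X_1$ matches the pair \eqref{one} for that marker. If it is $t$, then $X_1$ matches the pair \eqref{two} for $G$ and $e$.

(c) If $K\not\subseteq X$, take $X_1=X$. Otherwise every remainder includes $K$. We choose $X_2\models\chi$ as follows and put $X_1=X\setminus X_2$.
\begin{itemize}
\item If $E\not\subseteq X$, take $X_2=X\cap E$. Then $X_1$ avoids $E$.
\item If $E\subseteq X$ and $X\setminus(U\cup E)$ equals no $G\cup(C\setminus E)$ with $G\in Q$, take $X_2=E-d$. Then $X_1$ has no marker and matches no pair \eqref{two}.
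\item Otherwise $X=G\cup C\cup B$ with $G\in Q$, $B\subseteq U$ and $B\notin\cB$. Take $X_2=\widehat B$. It omits $d$ and includes no $\widehat{B'}$ with $B'\ne B$, so it satisfies $\chi$. The remainder lacks $t$ and each marker that a match with \eqref{one} would require.
\end{itemize}

(d) If $E\not\subseteq X$, use the first choice above. If $E\subseteq X$ and $X$ includes no $G\cup(C\setminus E)$ with $G\in Q$, use the second. Otherwise $X$ includes some $G\cup C$, and hence includes no $B\in\cB$. Let $X_2$ consist of $t$ and all $m(c,j,\tau)$ with $\tau\subseteq X$. Then $X_2\models\chi$, and $X\setminus X_2$ includes no first component.
\end{proof}

\section{Optimal Length}\label{length}

We now prove Theorem~\ref{main}. We use repeatedly that $2^MM^{-0.55}=o(\beta/\log n)$, and that $O(2^{M-h})$ short formulas have total length $o(\beta/\log n)$.

\subsection{The lower bounds in (i) and (ii)}

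A formula of length at most $\ell$ has $O(\ell)$ symbols, of which at most $\ell$ are variables. So there are at most $(cn)^\ell$ such formulas, for a constant $c$. If a logic defines at least $2^D$ properties, where $D\to\infty$, almost all of them therefore need length $(1-o(1))D/\log n$.

In case (i) we can take $D=(1-o(1))2^M$. Indeed, the formulas $\iota_Y$ or $\eta(y,Y,W)$ exclude any chosen teams of size at least $n+2$ and no other teams of such size. For $\lgc{PT}$ use \cite[Theorem 3.4]{YV17}. In case (ii) we can take $D=\beta$. Among the teams of size $M/2$, the formula $\nu_Y$ excludes only $Y$, and so does $\mu(y,W\setminus Y)$ for a nonconstant $y\in Y$.

\subsection{$\lgc{PD}$ and the other downward closed logics}\label{downward}

Let $\PP$ be nonempty and downward closed, and let $\cF$ be its complement. By \eqref{edges} and Lemma~\ref{entropy}, some $T$ has $I(\cF,T)\le(1+o(1))\beta$. Write $\cF$ as a union of rectangles by Lemma~\ref{rect}. For each rich rectangle $\cR$, Lemma~\ref{marker} gives a formula
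\[
\Big(\bigwedge_{(Y,Z)\in\cL}\nu_Y\Big)\otimes\chi.
\]
By (b) it fails on $\cR$. By (d) it holds on $\PP$, since $\up\cR\subseteq\cF$. Conjoin these formulas with $\nu_Y$ for all $Y\in\cF$ that are not rich. The result defines $\PP$, has length at most $(1+o(1))\beta/\log n$, and needs only constancy. This proves (ii) for $\emptyset\ne\Sigma\subseteq\{\dep,\vee\}$ and for $\lgc{PD}^+$.

\subsection{$\lgc{PT}^+$, $\lgc{PI}$, $\lgc{PI}^+$ and the other logics in (i)}

Let $\PP$ be definable in the logic under consideration. By Lemma~\ref{rect}, its complement is a union of at most $2^{M-h}$ rectangles of total weight at most $(1+o(1))2^M$.

\emph{Mixed $\Sigma\ne\{\dep,\NE\}$.} For a rich rectangle $\cR$, every $Y$ in Lemma~\ref{marker} is free. By (b) and (c), the property $X\notin\cR$ is defined by
\[
\Big(\bigwedge_{(Y,Z)\in\cL}\big(([Z]\wedge\iota_Y)\otimes[W\setminus Z]\big)\Big)\otimes\chi.
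\]
For each nonmember of $\PP$ that is not rich, Lemma~\ref{separate} gives a short formula that excludes it and holds on $\PP$. The conjunction of all these formulas defines $\PP$ and has length at most $(1+o(1))2^M/\log n$.

\emph{$\Sigma=\{\dep,\NE\}$.} If $\emptyset\in\PP$, then $\PP$ is downward closed by Lemma~\ref{core}, and Section~\ref{downward} applies. The empty property is defined by $\bot\wedge\NE$. Otherwise let $F$ be the complement of the core of $\PP$. For a rich rectangle $\cR$, choose $K$ so that it meets $F$ if the stem does, and take
\[
\Big(\bigwedge_{(Y,Z)\in\cL}\ \bigwedge_{y\in F\setminus(Z\setminus Y)}\eta(y,Y+y,Z+y)\Big)\otimes\chi.
\]
This holds in every $X\in\PP$. Indeed, the remainder given by (c) is neither empty nor a singleton subteam of $F$, and a match with $(Y+y,Z+y)$ would give a match with $(Y,Z)$.

The formula fails in every $X\in\cR$ that meets $F$. By (a) and the choice of $K$, each remainder contains some $y\in F$. By (b) it matches some $(Y,Z)$. Then $y\notin Z\setminus Y$, and the remainder matches $(Y+y,Z+y)$.

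The rich nonmembers that avoid $F$ lie outside $\down\PP$, by Theorem~\ref{strong}. We exclude them by conjoining a definition of $\down\PP$, which has length $O(\beta/\log n)$. The nonmembers that are not rich are treated as before.

\emph{The logic $\lgc{PT}$.} Here $\emptyset\in\PP$ and all formulas hold in $\emptyset$, so we consider only nonempty $X$. For any rectangle, $X\notin\cR$ is equivalent to
\[
\bigwedge_{G\in Q}(X\setminus U\ne G\cup C)\ \vee\ \bigwedge_{k\le|U|}\Big(|X\cap U|<k\ \vee\bigwedge_{B\in\cB,\ |B|=k}X\text{ meets }U\setminus B\Big).
\]
Let $[S]^\vee$ be $[S]$ with $\otimes$ replaced by $\vee$. It implies $[S]$ and agrees with it on singletons. Hence ``$X$ meets $S$'' is defined by $[S]^\vee\nsor(p_1\vee\neg p_1\vee(p_1\nsor\neg p_1))$. By \eqref{lup}, the innermost conditions have total length at most $(1+o(1))|U||\cB|/\log n$.

The other conditions have short definitions. For $A=G\cup C$, we have $X\setminus U\ne A$ iff $X$ meets $W\setminus(U\cup A)$ or $A\not\subseteq X$. The conditions $A\not\subseteq X$ and $|X\cap U|<k$ are either false or of the form $[S]\otimes\one\otimes\dots\otimes\one$. With $[S]$ in disjunctive normal form and with balanced brackets, $\otimes$ is nested $O(n)$ deep. Replacing each $\phi\otimes\psi$ by the equivalent $\phi\vee\psi\vee(\phi\nsor\psi)$ then gives length $M^{O(1)}$. The conjunction over all rectangles completes the proof of (i).

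\subsection{$\lgc{PU}$, $\lgc{PInc}$ and the other union closed logics in (ii)}

Let $\Sigma\subseteq\{\NE,\inc,\nsor\}$ contain $\inc$ or $\nsor$. Let $\Delta$ be empty if $\nsor\in\Sigma$, and the set of constant valuations otherwise. Then $\mu(y,S)$ is available for all $y\notin\Delta$.

\begin{lemma}\label{clauses}
Let $y\notin\Delta$ and $\cF\subseteq\pow(V)$. The property ``$y\notin X$ or $X\cap V\notin\down\cF$'' has a definition of length at most
\begin{enumerate}
\item[(i)] $(1+o(1))I(\cF,T)/\log n+O(2^vM^{-0.55})$, for any $T$;
\item[(ii)] $O(n^2|\cF|+2^M/M^2)$, if $V=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
On properties of the form ``$y\notin X$ or $X\in\cU$'' with $\cU$ upward closed, $\otimes$ acts as Boolean disjunction. This is because they contain $\emptyset$, and one part of any split of a team containing $y$ contains $y$. So for a single rectangle the property is defined by
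\[
\bigwedge_{G\in Q}\mu\big(y,V\setminus(U\cup C\cup G)\big)\ \otimes\ \bigwedge_{B\in\cB}\mu(y,U\setminus B).
\]
Now (i) follows from \eqref{lup} and Lemma~\ref{rect}. For (ii), fix any set $U$ of $4n$ points, group the members of $\cF$ by their part $C$ outside $U$, and use the same formula with $Q=\{\emptyset\}$ for each group. The total length is $2^{M-4n}O(nM)+O(n^2)|\cF|$.
\end{proof}

Let $\PP$ be definable. We may assume that it is nonempty. It is closed under binary unions, by induction on formulas.

\emph{Step 1: we may assume $\pow(\Delta)\subseteq\PP$.} Let $A=\bigcup\PP$. If $X$ and $Z$ satisfy a formula and $c\in X\cap\Delta$, then $Z+c$ satisfies it too. This is another induction, in which $c$ serves as its own witness for inclusion atoms. The property
\[
\PP^*=\{X\cup X':X\in\PP\cup\{\emptyset\},\ X'\subseteq\Delta\cup(W\setminus A)\}
\]
is union closed and includes $\pow(\Delta)$. Its members inside $A$ are those of $\PP$ and the subsets of $\Delta\cap A$. If such a subset $K$ is not in $\PP$, then no subset of $K$ is in $\PP$, and in particular $\NE\in\Sigma$. So $\PP$ is obtained from $\PP^*$ by conjoining $[A]$ and at most four formulas $\Diamond(W\setminus K)$. Replace $\PP$ by $\PP^*$.

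Call $y\in Y$ a \emph{witness} for $Y$ if it lies outside the largest member of $\PP$ included in $Y$. The nonmembers of $\PP$ are exactly the teams that have a witness, and no witness lies in $\Delta$. If $y$ is a witness for $Y$, then the \emph{clause} ``$y\notin X$ or $X\not\subseteq Y$'' holds on $\PP$ and fails in $Y$.

\emph{Step 2: choosing a subcube.} Let $\cZ$ be the set of nonmembers with fewer than $M/8$ upper covers outside $\PP$. A nonmember has at most one lower cover in $\PP$, so at most $2^M$ edges leave $\PP$. By \eqref{edges}, $b(\PP)=O(\beta M)$. Each $Y\in\cZ$ with $|Y|\le3M/4$ lies on at least $M/8$ entering edges, and there are $o(\beta)$ larger teams. Hence $|\cZ|=O(\beta)$.

Partition $W$ into subcubes $V$ by fixing the first $\lceil3\log n\rceil$ variables, so that $v\le M/n^3$. Put
\[
\PP_V=\{X\cup X':X\in\PP,\ X'\subseteq V\}.
\]
This property is union closed and includes $\pow(V\cup\Delta)$. It consists of the teams whose witnesses all lie in $V$, so the sets $\PP_V\setminus\PP$ are pairwise disjoint. For $H\subseteq W\setminus V$, the family $\cU_H=\{G\subseteq V:G\cup H\in\PP_V\}$ is upward closed. By \eqref{edges},
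\[
b_V:=\sum_Hb(\cU_H)=\sum_{X\in\PP_V}(2|X\cap V|-v).
\]
Sum over $V$. The members of $\PP$ contribute at most $\beta M/2$. By disjointness and Chernoff's bound, the other teams contribute at most
\[
\sum_{X\subseteq W}\max_V\big|2|X\cap V|-v\big|=O(2^M\sqrt{vn})=o(\beta M).
\]
So the average of $2b_V/v+n^{5/2}|\cZ\cap\PP_V|$ over the $M/v$ subcubes is at most $(1+o(1))\beta$. Both terms are nonnegative, and we fix $V$ with
\begin{equation}\label{choice}
2b_V/v\le(1+o(1))\beta,\qquad|\cZ\cap\PP_V|=O(\beta n^{-5/2}).
\end{equation}

\emph{Step 3: defining $\PP_V$.} For each $H\subseteq W\setminus V$ with $H\not\subseteq\Delta$, choose $y_H\in H\setminus\Delta$. Apply Lemmas~\ref{entropy} and~\ref{clauses}(i), the latter to the complement of $\cU_H$. This gives a formula $\theta_H$ for ``$y_H\notin X$ or $X\cap V\in\cU_H$'' of length at most
\[
(2+o(1))\frac{b(\cU_H)}{v\log n}+O(2^vM^{-0.55}).
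\]
Put
\[
\psi_H=[H\cup V]\wedge\theta_H\wedge\bigwedge_{y\in H\setminus\Delta}\ \bigwedge_{s\in H}\mu(y,\{s\}).
\]
The models of $\psi_H$ are the teams $G\cup H$ with $G\in\cU_H$ and some subteams of $V\cup\Delta$. Hence $[V\cup\Delta]\otimes\bigotimes_H\psi_H$ defines $\PP_V$. By \eqref{choice}, its length is at most $(1+o(1))\beta/\log n$.

\emph{Step 4: removing $\PP_V\setminus\PP$.} There is a set $\cD$ of $O(n2^M/M)$ nonmembers such that each nonmember outside $\cZ$ lies in $\cD$ or has an upper cover in $\cD$. To find it, pick each nonmember independently with probability $8n/M$, and then add the nonmembers outside $\cZ$ with no picked upper cover. Each is added with probability at most $e^{-n}$.

For each team in $\cD\cup(\cZ\cap\PP_V)$, take the clauses of two of its witnesses, or of its only witness. If $Y\notin\PP$ has the upper cover $Y+s\in\cD$, then $s$ is not the only witness for $Y+s$, since otherwise $Y\in\PP$. So one of the clauses for $Y+s$ fails in $Y$. Thus the chosen clauses hold on $\PP$ and exclude all of $\PP_V\setminus\PP$. Group them by their witness $y$ and apply Lemma~\ref{clauses}(ii) to each group. The total length is
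\[
O\big(n^32^M/M+\beta n^{-1/2}+2^M/M\big)=o(\beta/\log n).
\]
This completes the proof of (ii).

\subsection{$\lgc{CPL}^+$}

We use a version of the normal form in \cite{AK} that keeps track of occurrences. Let $\|\theta\|$ be the set of valuations satisfying the classical formula $\theta^\circ$. For an occurrence $o$ of $\NE$ in $\phi\in\lgc{CPL}^+$, let $S_o$ be the intersection of the sets $\|\theta\|$ over all subformula occurrences $\theta$ containing $o$. Then
\begin{equation}\label{cplplus}
X\models\phi\iff X\subseteq\|\phi\|\text{ and $X$ meets every }S_o.
\end{equation}
This follows by induction. For $\phi_1\otimes\phi_2$, the direction from right to left uses the split into $X\cap\|\phi_1\|$ and $X\cap\|\phi_2\|$.

\emph{Upper bound.} By \eqref{cplplus}, it suffices to define an upward closed property and conjoin a short classical formula. Such a property says that $X\not\subseteq Y$ for each of its maximal nonmembers $Y$. There are at most $\beta$ of these, by Sperner's theorem. Sampling as in Step 4, and adding all teams of size less than $M/8$, we find a family $\cD$ of $O(n2^M/M)$ teams such that every team is $D\cup S$ with $D\in\cD$ and $|S|\le1$.

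Put $C\triangleright\theta=([W\setminus C]\wedge\theta)\otimes\top$. If $\theta$ is upward closed, this is upward closed and holds in $X$ iff $X\setminus C\models\theta$. Fix a set $U$ of $4n$ points. Represent each maximal nonmember in one way as $D_1\cup D_2\cup S$, where $D\in\cD$, $D_1=D\setminus U$, $D_2=D\cap U$ and $|S|\le 1$. Grouping these representations gives the definition
\[
\bigwedge_{D_1}\Big(D_1\triangleright\bigwedge_{D_2}\Big(D_2\triangleright\bigwedge_S(S\triangleright\NE)\Big)\Big).
\]
Its length is at most $2^{M-4n}O(nM)+O(n^2)|\cD|+(n+3)\beta=(1+o(1))n\beta$.

\emph{Lower bound.} The property $|X|>M/2$ is defined by $\bigwedge_{|S|=M/2}\Diamond S$. Let $\phi$ be any definition of it. By \eqref{cplplus}, $\|\phi\|=W$ and every $S_o$ has at least $M/2$ elements. If $|S|=M/2$, then $W\setminus S$ misses some $S_o$, so $S=S_o$. Choose such an $o$, and let $\theta_S$ be the smallest subformula occurrence containing $o$ with $\|\theta_S\|\ne W$. Then $S$ is the intersection of the sets $\|\theta\|$ over all $\theta$ containing $\theta_S$. If $\theta_S$ lies within $\theta_{S'}$, it follows that $S\subseteq S'$, so $S=S'$. The $\beta$ occurrences $\theta_S$ are therefore pairwise disjoint.

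Let $j=\lceil\log n\rceil+1$. If $\theta_S$ has length at most $n-j$, it omits $j$ variables. Then $W\setminus\|\theta_S\|$ includes a subcube of dimension $j$, and $S$ is disjoint from this subcube. There are at most $3^n$ such subcubes, and each is avoided by at most $2^{-2^j}\beta\le4^{-n}\beta$ sets $S$. So $\phi$ has length at least $(n-j)(1-(3/4)^n)\beta$. This proves (iii) and completes the proof of Theorem~\ref{main}.\qed

\section{Concluding remarks}\label{concl}

Except for $\lgc{CPL}^+$, each logic considered here has optimal length asymptotic to $\log N/\log n$, where $N$ is the number of properties it defines. The logic $\lgc{CPL}^+$ defines $2^{(1+o(1))\beta}$ properties, since it defines all upward closed ones and is included in $\lgc{PU}^+$. It therefore exceeds the counting bound by a factor asymptotic to $n\log n$.

Three questions remain. First, we have not determined the second-order terms. Second, the lower bounds in (i) and (ii) come from counting, and it would be interesting to find explicit properties that approach them, as $|X|>M/2$ does in (iii). Third, our constructions need a splitting connective, $\otimes$ or $\nsor$, so they do not settle the optimal length in inquisitive logic.

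\end{document}
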